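\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\rest}{\upharpoonright}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Seq}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Bases of odd size]{Finite bases of odd size for the Aronszajn lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative to an inaccessible cardinal, we show that every odd number $n \geq 5$ is consistently the least size of a basis for the Aronszajn lines. One member of the basis embeds into its own reverse and has no Countryman suborder. Hence the existence of a finite basis for the Aronszajn lines does not imply Shelah's conjecture.
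\end{abstract}

\maketitle

\section{Introduction}

Recall that an \emph{Aronszajn line} is an uncountable linear order with no copy of $\omega_1$, of its reverse, or of an uncountable set of reals. A family of Aronszajn lines is a \emph{basis} if every Aronszajn line contains a copy of one of its members. In \cite{Sh76}, Shelah constructs a \emph{Countryman line}, an uncountable linear order whose square is a countable union of chains. Such a line is Aronszajn, and no uncountable order embeds into both it and its reverse. The statement that every Aronszajn line has a Countryman suborder is known as \emph{Shelah's conjecture}.

In \cite{Moore}, Moore proves from $\mathrm{PFA}$ that a Countryman line and its reverse form a basis. Krueger and Moore \cite{KM} obtain a two element basis from an inaccessible cardinal. In \cite{Peng}, Peng presents models with bases of $2^k$ Countryman lines and points to the problem of realizing other sizes. At the other extreme, $\mathrm{MA}_{\aleph_1}$ is consistent with every basis having size $2^{\aleph_1}$ \cite{MT, Polymeris}.

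A finite basis of least size is unique up to bi-embeddability, so reversal permutes its members. Under Shelah's conjecture this involution has no fixed point, and the size is even. This leaves two questions: can the least size of a basis be odd, and can there be a finite basis when Shelah's conjecture fails? We answer both.

\begin{thm}\label{main}
Assume there is an inaccessible cardinal and $n \geq 5$ is odd. In some forcing extension, the Aronszajn lines have a basis of size $n$ and no smaller basis. One member of this basis is bi-embeddable with its reverse and has no Countryman suborder.
\end{thm}

\noindent
We do not know whether the least size can be $3$. The inaccessible cardinal is used only for the chain condition of our iteration.

As in \cite{Lipschitz}, we compare trees according to how early they split. We keep finitely many trees in a fixed order, so that a node of a later tree can be varied while nodes of earlier trees stay fixed. All but one of these trees are coherent, and each coherent tree contributes a line and its reverse. In the remaining tree the nodes of a level are themselves densely ranked. This lets us choose the orientation of an embedding freely, so that tree contributes only one line.

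Our posets use Shelah's method of promises \cite[Ch.~V]{PIF}, see also \cite{AS}. The closest poset in the literature is the one with which Krueger and Martinez Mendoza \cite{KMM} make two Countryman lines compatible. The argument at limit stages adapts the preservation of subtrees in \cite{KLMV}. The minimal family in Section \ref{frames} imitates the choice of a minimal subflow in topological dynamics.

Section \ref{rich} describes the structure that we preserve. In Section \ref{frames} we decide which of our trees should be embedded into a given Aronszajn tree, and in Section \ref{forcing} we force the embedding. Theorem \ref{main} is proved in Section \ref{iteration}.

We will use the following notation. Our $\omega_1$-trees are downward closed subsets of $2^{<\omega_1}$, or of finite level products $\bigotimes_{i \in I} U_i$ of such trees. Incomparable elements of $2^{<\omega_1}$ are ordered by $\lex$. Level $\alpha$ of $W$ is $W(\alpha)$. The \emph{cone} $W_w$ is the set of nodes of $W$ comparable with $w$, and $W$ is \emph{pruned} if all its cones are uncountable. The concatenation of tuples $F$ and $G$ is $FG$. We fix a sufficiently large regular cardinal $\theta$. The following facts are standard, see \cite{Trees}.
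\begin{itemize}
\item An uncountable antichain of an Aronszajn tree is an Aronszajn line under $\lex$.
\item For every Aronszajn line $X$ there is an Aronszajn tree all of whose antichains embed into $X$, namely a binary partition tree of $X$.
\item If $U$ is a pruned Aronszajn tree and $u \in U$, then $U_u(\beta)$ contains a copy of $\Qbb$ for all large $\beta < \omega_1$.
\end{itemize}

\section{Rich families of subtrees}\label{rich}

Write $n = 2r-1$, so that $r \geq 3$. We work with pruned $\omega_1$-trees $B_1, \dots, B_r \subseteq 2^{<\omega_1}$, which we call \emph{basic}, and we write $T$ for $B_2$. For $j \neq 2$ the tree $B_j$ is \emph{coherent}: $B_j(\alpha)$ consists of all finite modifications of one element of $2^\alpha$.

\begin{defn}
A \emph{type} is a pair $(W,\tau)$, where $W$ is a downward closed subset of a finite product $\bigotimes_{i \in I} U_i$ and $\tau$ is a linear preorder on $\{i : U_i = T\}$. The tree $U_i$ is the \emph{sort} of the coordinate $i$. At least one sort must be basic, and the type is \emph{basic} if all of them are. An auxiliary tree counts as a new sort even if it equals some $B_j$.
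\begin{enumerate}
\item We extend $\tau$ to all basic coordinates. Those of sort $B_i$ precede those of sort $B_j$ when $i<j$, and those of the same coherent sort are equivalent. A \emph{cut} is a set of basic coordinates, possibly empty, which is downward closed in this preorder.
\item $(W',\tau')$ \emph{refines} $(W,\tau)$ via a sort preserving map $i$ of coordinates if $w \circ i \in W$ for all $w \in W'$ and $\tau$ is the pullback of $\tau'$.
\item For a cut $\kappa$, the preorder $\tau^\kappa$ on two copies of the $T$-coordinates is as follows. First come the coordinates in $\kappa$, each equivalent to its second copy. Then comes the rest of the first copy, and then the rest of the second. Each part is ordered by $\tau$.
\item A \emph{$\kappa$-double} of $(W,\tau)$ is a type $(Z,\tau^\kappa)$ with $Z \subseteq W \otimes W$ such that, for all $(w,w') \in Z$ of large enough height, $\kappa$ is the set of basic coordinates at which $w$ and $w'$ agree.
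\end{enumerate}
\end{defn}

Suppose $M \prec H_\theta$ is countable, $\delta = M \cap \omega_1$, and $\preceq$ is a linear preorder on $T(\delta)$. A \emph{tuple} is a node $F$ of height $\delta$ in a finite product of trees from $M$. Its \emph{pattern} $\tau_F$ is the preorder which $\preceq$ induces on its $T$-coordinates. A downward closed $W \in M$ is a \emph{neighborhood} of $F$ if $F \rest \xi \in W$ for all $\xi<\delta$. Neighborhoods are uncountable, by elementarity. We say $F$ \emph{realizes} $(W,\tau)$ if $F \in W$ and $\tau_F = \tau$. An \emph{interval} is a set $\{t : a \prec t \prec b\}$, where $a \prec b$ are in $T(\delta) \cup \{\pm\infty\}$.

\begin{defn}
Let $\Pcal$ be a set of basic types. A pair $(M,\preceq)$, with $\Pcal$ and the basic trees in $M$, is \emph{good} for $\Pcal$ if the following hold.
\begin{enumerate}
\item[(G1)] If $W$ is a neighborhood of a basic tuple $F$, then $(W,\tau_F) \in \Pcal$.
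\item[(G2)] Every member of $\Pcal \cap M$ has, for every interval, a realization whose $T$-entries lie in that interval.
\end{enumerate}
We say $\Pcal$ is \emph{rich} if every element of $H_\theta$ belongs to the model of some good pair, and every member of $\Pcal$ has a $\kappa$-double in $\Pcal$ for each of its cuts $\kappa$.
\end{defn}

Assume $\Pcal$ is rich. By (G2) and (G1), membership of $(W,\tau)$ in $\Pcal$ is preserved when $W$ is enlarged. An arbitrary type is \emph{positive} if its projection to the basic coordinates is in $\Pcal$. Then (G1) and (G2) hold for arbitrary tuples and positive types. When we speak of tuples, we mean tuples of a good pair whose model contains the relevant objects.

A neighborhood $W$ of $F$ is \emph{tight} if its nodes satisfy all equalities which hold between entries of $F$ of the same sort, and they are all comparable with some $F \rest \xi$, $\xi<\delta$, in which distinct entries of $F$ are already distinct. A \emph{copy} of $F$ is a realization of $(W,\tau_F)$ for a tight neighborhood $W$. We always take $W$ small enough that subtuples of the copy lie in the trees under discussion for the corresponding subtuples of $F$. If $F^0,F^1$ are copies of $F$ and $i,i'$ have the same sort, then
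\begin{equation}\label{cones}
F(i) \lex F(i') \quad \text{implies} \quad F^0(i) \lex F^1(i').
\end{equation}

A pair $(F,F')$ of tuples with the same sorts and pattern $\tau$ is a \emph{$\kappa$-twin} if $FF'$ has pattern $\tau^\kappa$ and $\kappa$ is the set of basic coordinates at which $F$ and $F'$ agree.

A coordinate $z$ of a positive type is \emph{fixed over} a cut $\kappa$ if any two realizations which agree on $\kappa$ agree at $z$. It is fixed over a basic coordinate $e$ if it is fixed over the cut generated by $e$. This passes to positive refinements. It does not depend on the good pair. Indeed, if $F,G$ is a counterexample, a tight neighborhood of $FG$ gives a positive type whose realizations are all counterexamples. By elementarity such a type can be found in the model of any other good pair. The same argument applies to the other statements below which assert that tuples with given equalities and lexicographic inequalities exist.

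\begin{lem}\label{twins}
Assume $\Pcal$ is rich.
\begin{enumerate}
\item For every tuple $F$ and cut $\kappa$ there is a $\kappa$-twin of copies of $F$. In particular, the basic trees are Aronszajn.
\item Suppose $F,G$ have the same sorts and pattern and agree on $\kappa$. Then the two copies of $\kappa$ form a cut of $FG$, which we also call $\kappa$. If $(F^0G^0,F^1G^1)$ is a $\kappa$-twin of copies of $FG$, then $(F^0,G^1)$ and $(G^0,F^1)$ are $\kappa$-twins.
\item In a positive type, no coordinate of Aronszajn sort is fixed over the empty cut.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), project a tight neighborhood of $F$ to the basic coordinates, realize a $\kappa$-double of the projection, and lift both halves. An uncountable branch in $M$ would be a neighborhood of its node of height $\delta$, and it contains no $\emptyset$-twin.

In (2) the patterns are clearly as required. Let $i \notin \kappa$ be basic. If $F(i)=G(i)$, then $F^0(i) = G^0(i) \neq G^1(i)$. Otherwise $F^0(i) \neq G^1(i)$ by \eqref{cones}. The other pair is symmetric.

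For (3), let $(W,\tau)$ be positive. The set of $w$ for which $(W_w,\tau)$ is positive is a neighborhood of every realization, so it is uncountable. Hence it has two elements in $M$ which are incomparable at the given coordinate. Realize their cones.
\end{proof}

\begin{lem}\label{start}
In some extension by a $\sigma$-closed poset of size continuum, there are basic trees and a rich family $\Pcal_0$ such that every countable $M \prec H_\theta$ containing them is the model of a good pair.
\end{lem}
\begin{proof}
We use Jech's forcing \cite{Jech}. A condition consists of $r$ countable downward closed subsets of some $2^{\leq \alpha}$. Every node below level $\alpha$ has two immediate successors and an extension to level $\alpha$, and all the trees except the second are coherent. The order is end-extension.

Suppose $t_1, \dots, t_k \in T$ are distinct and of the same height. We claim that every dense open subset of $\bigotimes_{j \neq 2} B_j \otimes T_{t_1} \otimes \dots \otimes T_{t_k}$ contains a level. Given a name for such a set, build a descending $\omega$-sequence of conditions. Along with it build one branch through each coherent tree and countably many branches which cover the second tree. At each step consider one choice of finite modifications of the former branches and of branches through $t_1, \dots, t_k$. Extend these so that an initial segment of the resulting tuple is forced into the dense set. At the end put nodes on top of all these branches and of the finite modifications of the coherent ones. This proves the claim, which then also holds for cones and for products with fewer factors.

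Call an extension $w'$ of a node $w$ in a basic product \emph{regular} if equal $T$-entries of $w$ stay equal in $w'$, and entries of $w'$ of the same coherent sort agree from $\Ht(w)$ on. Put $(W,\tau)$ into $\Pcal_0$ if $W$ contains all regular extensions of some $w$ whose $T$-entries are equal exactly when they are $\tau$-equivalent. Given $M$, order $T(\delta)$ in type $\Qbb$ so that the extensions of each node of height less than $\delta$ are dense.

For (G1), let $W$ be a neighborhood of $F$. Fix $\xi<\delta$ such that $F \rest \xi$ separates the distinct entries of $F$ and $F$ is a regular extension of $F \rest \xi$. The regular extensions of $F \rest \xi$ form a tree to which the claim applies. Those which are outside $W$, or have all their regular extensions in $W$, form a dense open set in $M$. This set contains $F \rest \eta$ for some $\eta<\delta$, and $F \rest \eta$ witnesses that $(W,\tau_F) \in \Pcal_0$.

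For (G2), take a witness $w \in M$. Extend its entries of each coherent sort by a common tail, and use density to place its $T$-entries. Given a cut $\kappa$, do this twice, with the same choices on $\kappa$ and different ones elsewhere, so as to get a $\kappa$-twin in $W$. A tight neighborhood of this twin inside $W \otimes W$ gives a $\kappa$-double, which is in $\Pcal_0$ by (G1).
\end{proof}

\section{Admissible frames for an Aronszajn tree}\label{frames}

In this section and the next, $\Pcal$ is rich and $U \subseteq 2^{<\omega_1}$ is an Aronszajn tree. The only sorts are $U$ and the basic ones. We first choose the basic tree $S$ which will be embedded into $U$.

Let $j<r$ be least such that some positive type $R$ has a coordinate $z$ of sort $U$ which is fixed over a coordinate of sort $B_j$, and fix such $R$ and $z$. If there is no such $j$, let $j=r$ and let $R$ be any positive type with a coordinate $z$ of sort $U$.

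\smallskip
\noindent\emph{Case A.} We have $j=2$, and some positive refinement of $R$ has a $T$-coordinate $e$ such that $z$ is not fixed over $e$ in any further positive refinement. We replace $R$ by this refinement and let $S=T$.

\smallskip
\noindent\emph{Case B.} Otherwise. We let $S=B_j$ if $j \neq 2$, and $S=B_1$ if $j=2$. Thus $S$ is coherent.

\begin{defn}
A \emph{frame} is a quadruple $\Phi=(W,\tau,\sigma,E)$, where $(W,\tau)$ is a positive type, $\sigma \supseteq \tau$ is a linear preorder on its $T$-coordinates, and $E$ is a finite set of \emph{links}. A link is a pair $(s,v)$, where $s$ is a coordinate of sort $S$ and $(W,\tau)$ refines $R$ via $v$.

The \emph{source} of the link is $s$, its \emph{target} is $v(z)$, and its \emph{window} is the set of $T$-coordinates in the range of $v$. The sources and targets of a node of $W$ are its entries at these coordinates. Two nodes are \emph{aligned} at a link if their sources are incomparable, their targets are incomparable, and $\lex$ orders these two pairs in the same way. The cone $\Phi_w$ is obtained by replacing $W$ with $W_w$.

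A \emph{state} is a triple $(F,\sigma,E)$ such that $(W,\tau_F,\sigma,E)$ is a frame for some neighborhood $W$ of the tuple $F$. We call each such frame a \emph{frame of} the state. The state \emph{realizes} the frame if moreover $F \in W$.
\end{defn}

The preorder $\sigma$ is the pattern that $F$ will have after we force. We now say which frames and states are \emph{admissible}.

In Case A, a frame or state is admissible if it satisfies two conditions. First, the source of each link is strictly $\tau$-below its window and $\sigma$-equivalent to all of its window. Second, of any two links, one has its window strictly $\tau$-below the window of the other. For states we read $\tau$ as $\tau_F$.

In Case B we consider only frames and states with $\sigma=\tau$. Let $\kappa_0$ be the cut consisting of the coordinates whose sort precedes $S$. A \emph{coloring} of a frame is a map $\chi : E \to \{+,-\}$. Two realizations \emph{split according to} $\chi$ if they differ at all sources and targets and are aligned exactly at the links of color $+$. A refinement of frames must send links to links, and it must preserve colors if there are any.

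Call a family $\Ccal$ of colored frames \emph{complete} if:
\begin{enumerate}
\item[(C1)] each member has a $\kappa_0$-twin of realizations which splits according to its coloring,
\item[(C2)] a colored frame which is refined by a member is a member,
\item[(C3)] every frame has a coloring in $\Ccal$.
\end{enumerate}

\begin{lem}
In Case B there is a minimal complete family.
\end{lem}
\begin{proof}
A frame has finitely many colorings, so the intersection of a chain of complete families is complete. It is therefore enough to show that the family of all colored frames as in (C1) is complete. It clearly satisfies (C2).

For (C3) we need a $\kappa_0$-twin which differs at all targets, since any $\kappa_0$-twin differs at the sources. Suppose a $\kappa_0$-twin $(F,G)$ agrees at a target $y$. By the choice of $j$ and Lemma \ref{twins}(3), no coordinate of sort $U$ is fixed over $\kappa_0$ in any positive type. So there are copies $F^0G^0$ and $F^1G^1$ of $FG$ which agree on $\kappa_0$ and differ at $y$. Then $F^0$ and $G^1$ agree on $\kappa_0$. They differ at $y$ and wherever $F$ and $G$ differ. Lemma \ref{twins}(1),(2) turns them into a $\kappa_0$-twin with these differences. Now repeat.
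\end{proof}

Fix a minimal complete family $\Ccal$. Some frame with exactly one link has a coloring in $\Ccal$. We may assume this color is $+$. Otherwise we replace $U$ by its mirror image, exchanging $0$ and $1$, and we exchange the colors in $\Ccal$.

Given a good pair, consider all pairs $(F(s),F \circ v)$ which come from links of states. There is a coloring $c$ of these pairs such that
\begin{equation}\label{color}
\text{every frame of every state, colored by $c$, belongs to $\Ccal$.}
\end{equation}
By compactness it is enough to handle finitely many frames of states. List all their entries in one tuple without repetitions, keep all the links, and intersect the pullbacks of the neighborhoods. The resulting frame refines the given ones, so (C3) and (C2) apply.

Fix such a $c$ for each good pair. In Case B, a frame is admissible if its constant coloring $+$ is in $\Ccal$. A state is admissible if $c$ gives all its links the color $+$.

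\begin{lem}\label{admissible}
In both cases the following hold for every good pair.
\begin{enumerate}
\item Every frame of an admissible state is admissible.
\item For every interval, every admissible frame in $M$ is realized by an admissible state whose $T$-entries lie in that interval.
\item Let $\Phi=(W,\tau,\sigma,E) \in M$ be admissible and let $\kappa$ be a cut of $(W,\sigma)$. There is a $\kappa$-twin $(F,F')$ of realizations of $(W,\tau)$ such that:
\begin{enumerate}
\item $F$ and $F'$ are aligned at each link with source outside $\kappa$, and have the same source and target at every other link,
\item the state $(FF',\sigma^\kappa,E')$ is admissible, where $E'$ consists of the links of $F$ and those links of $F'$ whose source is outside $\kappa$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}[Proof in Case A]
Parts (1) and (2) are (G1) and (G2). In (3), every $\kappa$-twin of realizations satisfies (b). If the source of a link is in $\kappa$, so is its window. Since $z$ is fixed over a $T$-coordinate of $R$, the targets at that link agree.

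It remains to align the other links. List them as $(s_1,v_1), \dots, (s_k,v_k)$ with increasing windows. We show by induction on $k$ that any tuple with such a list of links has a $\kappa$-twin of copies which are aligned at all of them. For $k=0$ this is Lemma \ref{twins}(1).

Let $k>0$. By the choice of $e$, there are copies $F,G$ which agree on the cut generated by $v_k(e)$ and satisfy $F(v_k(z)) \lex G(v_k(z))$. This cut contains $\kappa$, all of $s_1, \dots, s_k$, and the first $k-1$ windows. Hence $F$ and $G$ also agree at the first $k-1$ targets. Apply the induction hypothesis to $FG$ and the first $k-1$ links of $F$, obtaining $(F^0G^0,F^1G^1)$. Both $(F^0,G^1)$ and $(G^0,F^1)$ are $\kappa$-twins aligned at these links. At the last link the two twins have the same pair of distinct sources. By \eqref{cones} their targets are ordered in opposite ways, so one of them is aligned there.
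\end{proof}

\begin{proof}[Proof in Case B]
Part (1) follows from \eqref{color}. Let $\Phi$ be admissible, with its constant coloring $+$. Say that a frame $X$ \emph{captures} $\Phi$ if every coloring of $X$ in $\Ccal$ refines $\Phi$. The members of $\Ccal$ which do not refine $\Phi$ form a proper subfamily satisfying (C1) and (C2). By minimality it fails (C3), so some frame $X$ captures $\Phi$. We may take $X \in M$. Every frame which refines $X$ also captures $\Phi$.

Call a realization of $\Phi$ a \emph{$+$-realization} if $c$ gives all its links the color $+$. By \eqref{color}, every realization of $X$ has a subtuple which is a $+$-realization of $\Phi$. Together with (G2) this proves (2).

For (3) we may assume $E \neq \emptyset$. We will use the following observation.
\begin{itemize}
\item[$(*)$] For every $f : 2^{\{1,\dots,l\}} \to \{1,\dots,l\}$ there are $\eta,\nu$ and $b$ such that $f(\eta)=f(\nu)=b$ and $\eta,\nu$ first differ at $b$.
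\end{itemize}
Otherwise we could choose $\eta(1), \dots, \eta(l)$ in turn so that $f$ omits the value $b$ on the extensions of $\Seq{\eta(1), \dots, \eta(b)}$. This leaves no value for $f(\eta)$.

\begin{claim}\label{one}
For every admissible $\Phi \in M$ and every cut $\kappa$ there is a $\kappa$-twin of $+$-realizations. If $\kappa$ contains the sources, the twin can be chosen to agree at all targets.
\end{claim}
\begin{proof}[Proof of Claim]
If $S=B_r$ and $\kappa$ contains a source, then $\kappa$ contains all basic coordinates, and we take one $+$-realization twice. We exclude this situation from now on.

Let $X$ capture $\Phi$, and let $i_1, \dots, i_l$ be maps via which its colorings in $\Ccal$ refine $\Phi$. Let $\kappa_b$ be the cut of $X$ generated by $i_b[\kappa]$. If $j \neq 2$ and $\kappa$ contains a source, then the targets of $X$ are fixed over each $\kappa_b$, by the choice of $R$.

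If $j=2$ and $\kappa$ contains a source, we arrange the same thing as follows. Refine $X$ by adding a $T$-coordinate $e$ strictly below all its $T$-coordinates, using (G2) and (G1). Since Case A fails, finitely many further positive refinements make all targets fixed over $e$. Compose the maps $i_b$ with these refinements, and let $\kappa_b$ be generated by $i_b[\kappa] \cup \{e\}$.

In all situations $i_b^{-1}[\kappa_b]=\kappa$. Reindex so that $\kappa_1 \subseteq \dots \subseteq \kappa_l$. By downward induction on $b$ we find realizations $H_\eta$ of $X$, for $\eta \in 2^{\{b,\dots,l\}}$, such that $(H_\eta,H_\nu)$ is a $\kappa_a$-twin whenever $\eta,\nu$ first differ at $a$ and $\eta(a)=0$. We begin with a single realization. The members of the family for $b+1$ agree on $\kappa_b$. By Lemma \ref{twins}, a $\kappa_b$-twin of copies of their concatenation gives the family for $b$.

Choose $f(\eta)$ so that $H_\eta \circ i_{f(\eta)}$ is a $+$-realization of $\Phi$. If $\eta,\nu,b$ are as in $(*)$ and $\eta(b)=0$, then $(H_\eta \circ i_b, H_\nu \circ i_b)$ is as required.
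\end{proof}

\begin{claim}\label{two}
There are two $+$-realizations of $\Phi$ which agree on $\kappa_0$ and are aligned at all links.
\end{claim}
\begin{proof}[Proof of Claim]
Among the frames which capture $\Phi$, choose $X \in M$ with the fewest colorings in $\Ccal$. Let these colorings be $\chi_1, \dots, \chi_l$, where $\chi_b$ refines $\Phi$ via $i_b$. We build realizations $H_\eta$ of $X$, for $\eta \in 2^{\{1,\dots,l\}}$, which agree on $\kappa_0$. We require that $H_\eta,H_\nu$ split according to $\chi_b$ whenever $\eta,\nu$ first differ at $b$.

Begin with one realization. In round $b$ we replace the members of the family, one at a time, by two members each. To replace $H$, take a tight neighborhood of the concatenation of the current family, with only the links of $H$. This is a frame which refines $X$. It captures $\Phi$ and its colorings in $\Ccal$ are among $\chi_1, \dots, \chi_l$. By the choice of $X$ it has all of them. So by (C1) there is a $\kappa_0$-twin of copies of the family in which the two copies of $H$ split according to $\chi_b$. Keep one copy of the whole family and add the other copy of $H$. By \eqref{cones}, the earlier splittings are inherited.

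Finally let $\chi_{f(\eta)}$ be the coloring which $c$ gives to $H_\eta$. If $\eta,\nu,b$ are as in $(*)$, then $H_\eta \circ i_b$ and $H_\nu \circ i_b$ are as required.
\end{proof}

If $\kappa$ contains the sources, (3) is Claim \ref{one}. Otherwise $\kappa \subseteq \kappa_0$. Let $F,G$ be given by Claim \ref{two}. With the links of both halves, $FG$ is an admissible state. Apply Claim \ref{one} to a tight frame of this state and the cut $\kappa$, obtaining $(F^0G^0,F^1G^1)$. By Lemma \ref{twins}(2) and \eqref{cones}, the pair $(F^0,G^1)$ satisfies (3).
\end{proof}

Call a frame \emph{everywhere admissible} if all its cones are admissible frames.

\begin{lem}\label{prune}
Every neighborhood of the tuple of an admissible state contains the tree of an everywhere admissible frame of that state.
\end{lem}
\begin{proof}
Shrink the neighborhood to the tree $W$ of a frame $\Phi$ of the state. Let $W'$ be the set of $w \in W$ for which $\Phi_w$ is admissible. Then $W' \in M$. By Lemma \ref{admissible}(1), $W'$ contains all proper initial segments of the given tuple. Let $w \in W' \cap M$, and realize $\Phi_w$ by an admissible state with tuple $G$. All proper initial segments of $G$ are in $W'$ for the same reason. By elementarity it follows that $W'$ is downward closed. Moreover $W'_w$ is a neighborhood of $G$, so it gives an admissible frame. By elementarity this holds for all $w \in W'$.
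\end{proof}

There is an admissible frame with exactly one link. We arranged this in Case B. In Case A, add a lower $T$-entry to a realization of $R$ and let $\sigma$ have one class. By Lemmas \ref{admissible}(2) and \ref{prune} we can fix an everywhere admissible frame $\Phi^0$ with one link. Let $U_0$ be the set of targets of its nodes. This is a pruned subtree of $U$.

A \emph{gap} of a state is the interval between two consecutive $\sigma$-classes of its $T$-entries, or the interval below or above all of them. An \emph{extension} of a state adds entries and links without changing $\sigma$ on the old coordinates.

\begin{lem}\label{states}
An admissible state has admissible extensions which add any one of the following:
\begin{enumerate}
\item a given basic node of height $\delta$,
\item a realization of a given admissible frame in $M$, with its preorder and links, whose $T$-entries lie in a given gap,
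\item a link with a given source $x \in S(\delta)$, whose target is in $U_0$ and extends a given $u \in U_0 \cap M$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), a new $T$-entry joins a class if it lies weakly between two of its members. Otherwise it forms a new class. Part (2) follows from Lemma \ref{admissible}(2).

For (3), first add $x$. Then realize a cone of $\Phi^0$ whose target is $u$ by an admissible state, and replace the source of this state by $x$. In Case A we place the window in the gap just above the class of $x$ and merge it into that class.

In Case B we must check that $c(x,G)=c(x',G)$ for all $x,x' \in S(\delta)$. Fix $\xi<\delta$ such that $x$ and $x'$ agree from $\xi$ on. The state with these two links has a frame in which the sources are comparable with $x \rest \xi$ and $x' \rest \xi$ and agree from $\xi$ on. For any two realizations of this frame, the two pairs of sources are ordered alike. By \eqref{color} and (C1), the colors are equal.
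\end{proof}

\section{Embedding a basic tree}\label{forcing}

A \emph{promise} is an everywhere admissible frame all of whose nodes have their targets in $U_0$. Suppose $\pi : S(\alpha) \to U_0(\alpha)$ is $\lex$-increasing. A node of height at least $\alpha$ \emph{fits} $\pi$ if $\pi(x \rest \alpha)=y \rest \alpha$ whenever $x,y$ are its source and target at a link. We say $\pi$ \emph{fulfills} a promise with tree $W$ if for every finite $A \subseteq S(\alpha)$ some $w \in W(\alpha)$ fits $\pi$ and has distinct sources, all outside $A$.

\begin{defn}
The poset $Q$ consists of all $p=(\alpha_p,\pi_p,\Gamma_p)$ such that $\alpha_p<\omega_1$, $\pi_p : S(\alpha_p) \to U_0(\alpha_p)$ is increasing, and $\Gamma_p$ is a countable set of promises fulfilled by $\pi_p$. We let $q \leq p$ if $\alpha_q \geq \alpha_p$, $\Gamma_q \supseteq \Gamma_p$, and $\pi_q$ \emph{lifts} $\pi_p$, which means that $\pi_q(x) \rest \alpha_p = \pi_p(x \rest \alpha_p)$ for all $x \in S(\alpha_q)$.
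\end{defn}

\begin{lem}\label{extension}
Let $\pi : S(\alpha) \to U_0(\alpha)$ be increasing. For countably many $k$, let $w_k$ be a node of a promise $\Phi_k$ which fits $\pi$. Assume the sources of $w_k$ are distinct and are ordered like its targets. Assume also that sources of different $w_k$ have different restrictions to $\alpha$. Then for all large $\beta$ there is an increasing $\pi' : S(\beta) \to U_0(\beta)$ which lifts $\pi$, fulfills every $(\Phi_k)_{w_k}$, and omits some node of $U_0(\beta)$ lying above $\ran(\pi)$.
\end{lem}
\begin{proof}
Promises without links are always fulfilled, so consider a $\Phi_k$ with links. Apply Lemma \ref{admissible}(3) to its cones and the empty cut. We see that every node has two extensions which are aligned at all links. By repeating this, above any node we find an infinite sequence of pairwise aligned nodes. By Ramsey's theorem we may assume that its targets at each link are monotone.

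Let $a_0,a_1,a_2$ be the first terms of such a sequence above $w_k$, and let $\Seq{b_i : i \in \omega}$ be such a sequence above $a_1$. Call the targets of $a_0$, of $a_2$, and of the $b_{2i+1}$ \emph{spare}. If $x \in S(\alpha)$ is below no source of any $w_k$, call $\pi(x)$ spare too. Let $\beta$ be above the heights of all these nodes, and so large that each spare node has a copy of $\Qbb$ above it in $U_0(\beta)$.

Extend each $b_{2i}$ to level $\beta$ inside its promise, and let $\pi'$ send the sources of these extensions to their targets. This partial map is increasing, is compatible with $\pi$, and ensures that the cones are fulfilled. Above a given $x \in S(\alpha)$, its domain consists of finitely many monotone sequences, one after another. Every other node of $S(\beta)$ above $x$ determines a Dedekind cut in this set. The corresponding Dedekind cut in the range contains a spare node extending $\pi(x)$. For each Dedekind cut, map the nodes which determine it increasingly into the copy of $\Qbb$ above one such spare node, leaving a point unused.
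\end{proof}

Given $p \in Q$, we can choose nodes for all promises in $\Gamma_p$ which fit $\pi_p$ and whose sets of sources are pairwise disjoint and avoid a given finite set. Lemma \ref{extension} therefore shows that $p$ has extensions of all large heights. It also gives the following.
\begin{itemize}
\item[$(\dagger)$] If a node $w$ of a promise $\Phi$ fits $\pi_p$, and its sources are distinct and ordered like its targets, then $\Phi_w \in \Gamma_q$ for some $q \leq p$.
\end{itemize}

Let $G \subseteq Q$ be generic. Suppose $(W,\tau,\sigma,E)$ is a promise which occurs in a member of $G$. Let $W^G$ be the set of all $w \in W$ such that, for every $q \in G$ with $\alpha_q \geq \Ht(w)$, some extension of $w$ in $W(\alpha_q)$ fits $\pi_q$. This set is downward closed. Let $\Pcal^G$ be the set of all basic types which are refined by some such $(W^G,\sigma)$.

\begin{lem}\label{doubles}
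We have $\Pcal \subseteq \Pcal^G$, and every member of $\Pcal^G$ has a double in $\Pcal^G$ for each of its cuts.
\end{lem}
\begin{proof}
By Lemma \ref{prune}, every member of $\Pcal$ contains a promise with $\sigma=\tau$ and no links. Such a promise can be added to any condition, and it satisfies $W^G=W$.

Now suppose $\Phi=(W,\tau,\sigma,E) \in \Gamma_p$ and $\kappa$ is a cut of $(W,\sigma)$. Choose $w \in W(\alpha_p)$ which fits $\pi_p$ and has distinct sources. Apply Lemma \ref{admissible}(3) to $\Phi_w$. By Lemma \ref{prune}, the resulting state has a frame which is a promise and whose tree $Z \subseteq W_w \otimes W_w$ is tight. High nodes of $Z$ satisfy the hypothesis of $(\dagger)$. Indeed, different links of $\Phi$ are separated in $w$, and the two copies of a link with source outside $\kappa$ are aligned. So some extension of $p$ contains this promise.

By density, whenever $\Phi$ occurs in $G$, such a promise occurs in $G$ for each $\kappa$. The links left out of $E'$ have the same source and target in both halves, so $Z^G \subseteq W^G \otimes W^G$. Suppose $(W^G,\sigma)$ refines a basic type via $i$, and $\kappa'$ is a cut of that type. Let $\kappa$ be the cut of $(W,\sigma)$ generated by $i[\kappa']$. The image of $Z^G$ under $i$, applied to both halves, gives the required $\kappa'$-double.
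\end{proof}

\begin{lem}\label{master}
Let $(M,\preceq)$ be good for $\Pcal$, where $M$ contains $Q$ and the objects used to define it. Let $p \in Q \cap M$ and let $A \subseteq T(\delta)$ be finite. There are an $(M,Q)$-generic $q \leq p$ and a linear preorder $\preceq'$, which contains $\preceq$ and agrees with it on $A$, such that $q$ forces that $(M[G],\preceq')$ is good for $\Pcal^G$.
\end{lem}
\begin{proof}
We build a descending sequence of conditions in $M$ and an increasing sequence of admissible states whose targets are in $U_0$. At each stage the current state $(F,\sigma,E)$ fits the map of the current condition $p$, and its sources have distinct restrictions to $\alpha_p$. We begin with a state which contains $A$, has $\sigma=\tau_F$, and has no links.

Lemma \ref{prune} and $(\dagger)$, applied to $F \rest \alpha_p$, give the following at each stage.
\begin{itemize}
\item[$(\ddagger)$] For every neighborhood $W$ of $F$, some extension of $p$ contains a promise which is a frame of the state and whose tree is contained in $W$.
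\end{itemize}
This extension is only used to reach contradictions, and $F$ need not fit it. There are five kinds of tasks, and we attend to each task infinitely often.

\smallskip
(i) \emph{Meet a dense open set $D \in M$.} Let $W$ be the set of $w$ for which there is no $q \in D$ below $p$ such that $\alpha_q \leq \Ht(w)$ and $w$ fits $\pi_q$. Then $W \in M$ is downward closed. Suppose it is a neighborhood of $F$. Add a promise as in $(\ddagger)$ and extend to some $q \in D$. Since $\pi_q$ fulfills the promise, some $w \in W(\alpha_q)$ fits $\pi_q$, which is absurd. So $F \rest \xi \notin W$ for some $\xi<\delta$. We pass to a witness $q \in M$.

\smallskip
(ii) \emph{Add a given basic node of height $\delta$ to the state.} Use Lemma \ref{states}(1).

\smallskip
(iii) \emph{Make a given $x \in S(\delta)$ a source.} If it is not one yet, use (i) to raise $\alpha_p$ until $x \rest \alpha_p$ is below none of the present sources. Then apply Lemma \ref{states}(3) with $u=\pi_p(x \rest \alpha_p)$.

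\smallskip
(iv) \emph{Handle a name $\dot Y \in M$ for a downward closed set and a basic subtuple $F \circ i$ of the same sorts.} Let $\rho$ be the pullback of $\sigma$. By (i) we may assume $p$ decides whether $(\dot Y,\rho) \in \Pcal^G$. If the decision is negative, we force an initial segment of $F \circ i$ out of $\dot Y$, as follows.

Let $W$ be the set of $w$ for which there is no $q \leq p$ such that $\alpha_q \leq \Ht(w)$, $w$ fits $\pi_q$, and $q \Vdash w \circ i \notin \dot Y$. This set is downward closed. Suppose it is a neighborhood of $F$, and add a promise with tree $Z \subseteq W$ as in $(\ddagger)$. The resulting condition forces $w \circ i \in \dot Y$ for all $w \in Z^G$. Otherwise some $q \in G$ below $p$, with $\alpha_q \geq \Ht(w)$, forces $w \circ i \notin \dot Y$, and an extension of $w$ in $Z(\alpha_q)$ which fits $\pi_q$ is not in $W$. So that condition forces $(\dot Y,\rho) \in \Pcal^G$, a contradiction. Hence some $F \rest \xi$ is not in $W$, and we pass to a witness in $M$.

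\smallskip
(v) \emph{Handle a promise $\Phi \in M$ and $a,b \in T(\delta) \cup \{\pm\infty\}$.} Suppose that $\Phi \in \Gamma_p$, that each of $a,b$ is infinite or an entry of $F$, and that $a$ is strictly $\sigma$-below $b$. Choose a node $w$ of $\Phi$ of height $\alpha_p$ which fits $\pi_p$ and whose sources are distinct and below no source of $F$. By Lemma \ref{states}(2), add a realization of $\Phi_w$ in a gap between $a$ and $b$.

\smallskip
At the end, the preorders $\sigma$ yield a linear preorder $\preceq'$ on $T(\delta)$ which contains $\preceq$ and agrees with it on $A$. The links yield a map $\pi : S(\delta) \to U_0(\delta)$ which lifts the maps of all our conditions. It is increasing, because any two sources are separated at the height of one of these conditions.

Apply Lemma \ref{extension} to $\pi$ and all the realizations $H$ added in (v). We get a condition $q$ which contains all promises of our conditions, and also the cone $\Phi_H$ whenever $H$ was added for $\Phi$. It is a lower bound of the sequence, so it is $(M,Q)$-generic.

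Let $q \in G$. By (iv), the pair $(M[G],\preceq')$ satisfies (G1). For (G2), consider a member of $\Pcal^G \cap M[G]$ and $a \prec' b$. By elementarity and (i), the member is refined by $(W^G,\sigma)$ for a promise $\Phi=(W,\tau,\sigma,E)$ of one of our conditions. In (v) we added a realization $H$ of $\Phi$ whose $T$-entries are strictly $\preceq'$-between $a$ and $b$. Its $\preceq'$-pattern is $\sigma$. Since $\Phi_H \in \Gamma_q$, we have $H \in W^G$. So a subtuple of $H$ is the required realization.
\end{proof}

\begin{lem}\label{embeds}
In every extension of $\mathrm{V}[G]$ with the same $\omega_1$ as $\mathrm{V}$, the tree $U$ has an uncountable antichain, and every antichain of $S$ is isomorphic or anti-isomorphic to an antichain of $U$.
\end{lem}
\begin{proof}
For each $x$ in an antichain of $S$, choose $p \in G$ and $x' \in S(\alpha_p)$ above $x$, and send $x$ to $\pi_p(x')$. This map preserves incomparability and $\lex$. It reverses the original order if $U$ was replaced by its mirror image.

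By Lemma \ref{extension} and density, there are $p_\xi \in G$, for $\xi<\omega_1$, of increasing heights, and nodes $u_\xi$ at the top level of $p_{\xi+1}$ which lie above $\ran(\pi_{p_\xi})$ and outside $\ran(\pi_{p_{\xi+1}})$. These nodes form an antichain.
\end{proof}

\section{A basis of odd size}\label{iteration}

Let $\lambda$ be inaccessible, and take the model of Lemma \ref{start} as the ground model $\mathrm{V}$. We define a countable support iteration $\Seq{P_\alpha,\dot Q_\alpha : \alpha<\lambda}$ with limit $P_\lambda$, together with names for families $\Pcal_\alpha$.

At stage $\alpha$, a bookkeeping function gives an Aronszajn tree $U$. We let $Q_\alpha$ be the poset of Section \ref{forcing} for $\Pcal_\alpha$ and $U$, and we let $\Pcal_{\alpha+1}$ be the resulting family $\Pcal_\alpha^G$. For limit $\beta$, the family $\Pcal_\beta$ consists of the basic types $(Y,\tau)$ such that $(Y_0,\tau) \in \Pcal_\alpha$ for some $\alpha<\beta$ and $Y_0 \subseteq Y$. The next lemma shows that this recursion can be carried out.

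\begin{lem}\label{iterate}
The following hold for all $\beta \leq \lambda$.
\begin{enumerate}
\item Let $M \prec H_\theta$ be countable and contain the construction up to $\beta$. Let $\alpha \in M \cap \beta$, let $q$ be $(M,P_\alpha)$-generic, and let $\dot p$, $\dot\preceq$, $\dot A$ be $P_\alpha$-names. Assume $q$ forces that $\dot p \in P_\beta \cap M$, that $\dot p \rest \alpha \in G_\alpha$, that $(M[G_\alpha],\dot\preceq)$ is good for $\Pcal_\alpha$, and that $\dot A \subseteq T(\delta)$ is finite.

Then some $(M,P_\beta)$-generic $q'$ with $q' \rest \alpha=q$ forces that $\dot p \in G_\beta$ and that $(M[G_\beta],\preceq')$ is good for $\Pcal_\beta$, for some $\preceq'$ which contains $\dot\preceq$ and agrees with it on $\dot A$.
\item $P_\beta$ preserves $\omega_1$ and forces that $\Pcal_\beta$ is rich and contains all earlier $\Pcal_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
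We use induction on $\beta$. Part (1) with $\alpha=0$, together with Lemma \ref{start}, shows that $\omega_1$ is preserved and provides the good pairs needed in (2). The doubles and the inclusions come from Lemma \ref{doubles} at successor stages and from the definition at limit stages. The successor case of (1) follows from the induction hypothesis and Lemma \ref{master}.

Let $\beta$ be a limit, and let $\Seq{\alpha_k : k \in \omega}$ be increasing and cofinal in $M \cap \beta$ with $\alpha_0=\alpha$. We follow the usual proof that properness is preserved \cite{Abraham}. We build conditions $q_k \in P_{\alpha_k}$ and $P_{\alpha_k}$-names for $p_k$, $\preceq_k$ and $A_k$ which satisfy the hypothesis of (1), starting with the given ones. In $\mathrm{V}[G_{\alpha_k}]$ we choose $p_{k+1} \leq p_k$ in $M$, with $p_{k+1} \rest \alpha_k \in G_{\alpha_k}$, and a finite $A_{k+1} \supseteq A_k$. Then the induction hypothesis gives $q_{k+1}$ and a preorder $\preceq_{k+1}$ which contains $\preceq_k$ and agrees with it on $A_{k+1}$.

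We make the $p_k$ meet all dense open subsets of $P_\beta$ in $M$, and we make the $A_k$ exhaust $T(\delta)$. For a $P_\beta$-name $\dot Y \in M$ for a downward closed subset of a basic product, let
\[
Y_k=\{w : \text{no $p \leq p_k$ with $p \rest \alpha_k \in G_{\alpha_k}$ forces $w \notin \dot Y$}\}.
\]
This set is downward closed and belongs to $M[G_{\alpha_k}]$. It is contained in $\dot Y[G_\beta]$ whenever $p_k \in G_\beta$. We also attend to each of the following tasks infinitely often.

\smallskip
(i) Given $\dot Y$ and a tuple $F$ of the same sorts, put the $T$-entries of $F$ into $A_{k+1}$. If $Y_k$ is a neighborhood of $F$, then $(Y_k,\tau_F) \in \Pcal_{\alpha_k}$. If not, use elementarity and $M[G_{\alpha_k}] \cap \mathrm{V}=M$ to choose $p_{k+1}$ forcing some $F \rest \xi$, $\xi<\delta$, out of $\dot Y$.

\smallskip
(ii) Given $\dot Y$, $\tau$ and $a,b \in T(\delta) \cup \{\pm\infty\}$, suppose $(Y_k,\tau) \in \Pcal_{\alpha_k}$ and $a \prec_k b$. Realize $(Y_k,\tau)$ between $a$ and $b$. Put the $T$-entries of the realization and the finite endpoints into $A_{k+1}$.

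\smallskip
Let $q'=\bigcup_k q_k$. As usual, $q'$ forces every $p_k$ into $G_\beta$, so it is $(M,P_\beta)$-generic. Let $\preceq'$ be the union of the $\preceq_k$. It agrees with $\preceq_k$ on $A_{k+1}$, and (G1) follows from (i).

For (G2), suppose $(Y,\tau) \in \Pcal_\beta \cap M[G_\beta]$ has the name $\dot Y \in M$, and $a \prec' b$. Then $a \prec_k b$ for all $k$. There are $\gamma \in M \cap \beta$ and a $P_\gamma$-name $\dot X \in M$ whose value $X$ satisfies $X \subseteq Y$ and $(X,\tau) \in \Pcal_\gamma$. For large $k$ we have $\alpha_k \geq \gamma$ and $p_k \Vdash \dot X \subseteq \dot Y$. Then $X \subseteq Y_k$, so $(Y_k,\tau) \in \Pcal_{\alpha_k}$. Hence (ii) provides the required realization.
\end{proof}

Each $P_\alpha$ with $\alpha<\lambda$ has size less than $\lambda$, and $P_\lambda$ has the $\lambda$-chain condition. So we can choose the bookkeeping so that every Aronszajn tree $U \subseteq 2^{<\omega_1}$ of the final model is treated at some stage. We work in the final model from now on.

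The basic trees are Aronszajn by Lemma \ref{twins}(1), so each of them is treated. By Lemma \ref{embeds} we can fix an uncountable antichain $K_j \subseteq B_j$ for each $j$, ordered by $\lex$. Write $K_j^*$ for its reverse, and consider the $2r-1=n$ lines
\begin{equation}\label{basis}
K_2, \qquad K_j \text{ and } K_j^* \quad (j \neq 2).
\end{equation}
Theorem \ref{main} is contained in the next lemma.

\begin{lem}
The lines in \eqref{basis} form a basis, and no uncountable order embeds into two of them. The line $K_2$ is bi-embeddable with $K_2^*$ and has no Countryman suborder.
\end{lem}
\begin{proof}
Given an Aronszajn line $X$, let $U$ be an Aronszajn tree whose antichains embed into $X$. By Lemma \ref{embeds}, $X$ contains some $K_j$ or $K_j^*$. The tree $U$ is mirrored only in Case B, where $S \neq T$. So \eqref{basis} is a basis.

Suppose $f$ is a strictly monotone map from an uncountable subset of $K_i$ into $K_j$, where $i \leq j$. Let $W$ be the set of all pairs $(x \rest \xi,f(x) \rest \xi)$, where $\xi$ is at most the heights of $x$ and $f(x)$. This is an uncountable downward closed subset of $B_i \otimes B_j$. If two nodes in one level of $W$ differ in both coordinates, the coordinates are ordered alike when $f$ is increasing and oppositely when $f$ is decreasing. Take a good pair with $W \in M$, and $(x,y) \in W(\delta)$.

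Assume $i<j$. The first coordinate is a cut, so by Lemma \ref{twins}(1) there are $F,G \in W(\delta)$ which agree at the first coordinate and differ at the second. Let $(F^0G^0,F^1G^1)$ be an $\emptyset$-twin of copies of $FG$. The pairs $(F^0,G^1)$ and $(G^0,F^1)$ have the same distinct first entries. By \eqref{cones} their second entries are ordered in opposite ways. This is a contradiction, so $i=j$.

Assume $i=j \neq 2$, and fix $\xi<\delta$ such that $x$ and $y$ agree from $\xi$ on. Consider the nodes of $W$ above $(x \rest \xi,y \rest \xi)$ whose entries agree from $\xi$ on. They form a set in $M$ which contains $(x,y)$, so this set is uncountable. Since $B_j$ is Aronszajn, it has two different nodes of the same height. Their coordinates are ordered alike, so $f$ is increasing. Therefore no uncountable order embeds into two lines from \eqref{basis}, and every basis has at least $n$ elements.

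Every uncountable suborder of $K_2$ or $K_2^*$ contains a line from \eqref{basis}. By the case $i<j$, this line can only be $K_2$. In particular $K_2$ embeds into $K_2^*$, and by reversal $K_2^*$ embeds into $K_2$. A Countryman suborder of $K_2$ would then contain both $K_2$ and $K_2^*$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abraham}
U.~Abraham, \emph{Proper forcing}, in Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{AS}
U.~Abraham and S.~Shelah, \emph{Isomorphism types of Aronszajn trees}, Israel J. Math. \textbf{50} (1985), 75--113.

\bibitem{Jech}
T.~Jech, \emph{Non-provability of Souslin's hypothesis}, Comment. Math. Univ. Carolinae \textbf{8} (1967), 291--305.

\bibitem{KLMV}
B.~K\"onig, P.~Larson, J.~T. Moore and B.~Veli\v{c}kovi\'c, \emph{Bounding the consistency strength of a five element linear basis}, Israel J. Math. \textbf{164} (2008), 1--18.

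\bibitem{KMM}
J.~Krueger and E.~Martinez Mendoza, \emph{Countryman lines and the Continuum Hypothesis}, arXiv:2607.23757.

\bibitem{KM}
J.~Krueger and J.~T. Moore, \emph{A virtual five element basis for the uncountable linear orders}, arXiv:2510.03581.

\bibitem{Moore}
J.~T. Moore, \emph{A five element basis for the uncountable linear orders}, Ann. of Math. (2) \textbf{163} (2006), 669--688.

\bibitem{MT}
J.~T. Moore and S.~Todorcevic, \emph{Forcing axioms and the structure theory of Aronszajn trees}, arXiv:2610.05574.

\bibitem{Peng}
Y.~Peng, \emph{Basis problems for uncountable linear orders and trees}, lecture at the Fields Institute, Toronto.

\bibitem{Polymeris}
L.~Polymeris, \emph{Countryman basis and club-isomorphisms under $\mathrm{MA}(\omega_1)$}, arXiv:2610.05582.

\bibitem{Sh76}
S.~Shelah, \emph{Decomposing uncountable squares to countably many chains}, J. Combin. Theory Ser. A \textbf{21} (1976), 110--114.

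\bibitem{PIF}
S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Trees}
S.~Todorcevic, \emph{Trees and linearly ordered sets}, in Handbook of Set-Theoretic Topology, North-Holland, 1984, 235--293.

\bibitem{Lipschitz}
S.~Todorcevic, \emph{Lipschitz maps on trees}, J. Inst. Math. Jussieu \textbf{6} (2007), 527--556.

\end{thebibliography}

\end{document}
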